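# The Complexity of the Independent Natural Extension: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational complexity of the independent natural extension of many variables, for every rational, finitely generated local model. Depending on the geometry of that model, the problem is in P, NP-complete, PSPACE-complete or EXPTIME-complete. The last case already arises from a single lower probability on a space with three or more outcomes. It follows that inference in credal networks under epistemic irrelevance is EXPTIME-complete, even approximately and even for polytrees with boundedly many states per variable, so that no polynomial-time algorithm exists. We also show that binary polytrees are #P-hard.

## 1. Introduction

The independent natural extension is the most conservative way of combining local imprecise probability models under an assessment of epistemic independence. Its theory for finitely many finite variables is due to de Cooman et al. (2011) and de Cooman and Miranda (2012), and De Bock (2017a, 2018) carried it over to two variables on arbitrary spaces. A major motive for this work is computational. Factorisation properties yield fast algorithms for credal trees (de Cooman et al., 2010), including for inferences that are NP-hard under strong independence. De Bock (2017a) therefore proposes to pass to many variables and then to design algorithms, and De Bock (2017b) regards the search for efficient algorithms as wide open.

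How far this programme can go has remained unclear, even on finite spaces. The general method is a linear program of exponential size. The best lower bounds that we know of are those of Mauá et al. (2013, 2014): inference under epistemic irrelevance is NP-hard in polytrees and $\mathrm{NP}^{\mathrm{PP}}$-hard in general. These bounds come from networks in which epistemic irrelevance and strong independence agree, so they do not tell the two apart. Mauá et al. (2013) also leave open whether two positive results for strong independence have epistemic counterparts: the polynomial-time algorithm for binary polytrees (Fagiuoli and Zaffalon, 1998), and the fully polynomial approximation scheme for bounded treewidth and bounded numbers of states (Mauá et al., 2012).

Our main result, Theorem 5, classifies the independent natural extension for every finitely generated local model with rational parameters. From it and its proof, we obtain that credal networks under epistemic irrelevance are EXPTIME-complete and that the approximation scheme has no counterpart (Theorem 12). Neither conclusion rests on a complexity assumption. Theorem 13 rules out a counterpart for binary polytrees unless #P-hard problems can be solved in polynomial time.

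The starting point is that, for one particular local model, epistemic independence is exactly the no-signalling condition of physics. This lets us use the theorem of Kalai et al. (2014) on no-signalling proof systems, which Kalai et al. (2016) earlier applied to linear programs over a fixed polytope. That theorem involves exponentially large question sets and an unrestricted polynomial-time verifier. Our work consists in reducing these to binary questions and a bounded memory, transferring the result to all local models outside an explicit family, and determining the complexity within that family. Proofs are gathered in the appendix.

## 2. Preliminaries and Notation

Unless stated otherwise, $\mathcal X$ is a finite set. A gamble is an element of $\mathbb R^{\mathcal X}$. We write $\langle f,p\rangle:=\sum_xf(x)p(x)$, use $\mathbb I_A$ for the indicator of $A$, and let $\delta_x:=\mathbb I_{\{x\}}$. The symbol $\otimes$ always denotes the ordinary tensor product.

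All cones are pointed and generated by finitely many rational vectors. A cone is *simplicial* if it has linearly independent generators. A *facet functional* is a linear functional that is non-negative on the cone and whose zero set in the cone is a facet.

A table for a gamble on $\mathcal X^n$ has exponential size, so we need a compact representation. We use the one that a chain of precise nodes in a network provides.

**Definition 1.** A *chain gamble* on $\mathcal X^n$ is a gamble given in the form
$$f(x_1,\dots,x_n)=A_1(x_1)A_2(x_2)\cdots A_n(x_n),$$
where each $A_i(x)$ is a rational $w_{i-1}\times w_i$ matrix and $w_0=w_n=1$. Its *width* is $\max_iw_i$.

Products of local gambles have width one and sums of local gambles have width two. A *scanner* is a deterministic automaton that reads $x_1,\dots,x_n$ once, in this order, with transitions that may depend on the position. The indicator of an event that is recognised by a scanner with $w$ states is a chain gamble of width at most $w$.

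**Lemma 2.** *The following operations on chain gambles take polynomial time.*

1. *Forming the sum or product of two of them. The widths add or multiply.*
2. *Applying a rational linear map $\mathbb R^{\mathcal X}\to\mathbb R^{\mathcal Y}$ in each variable separately. The width is preserved.*
3. *For fixed $k$, splitting each variable with values in $\mathcal X^k$ into $k$ consecutive variables. The width grows by a factor of at most $|\mathcal X|^k$.*
4. *Computing an upper bound on $\|f\|_\infty$ and a common denominator for the values of $f$.*

## 3. The Independent Natural Extension

A *local model* is a non-empty polytope $\mathcal M$ of mass functions on $\mathcal X$ with rational vertices. Its lower prevision is $\underline P(g):=\min_{p\in\mathcal M}\langle g,p\rangle$, and $K$ denotes the cone that it generates.

Let $X_1,\dots,X_n$ all have this local model. Their independent natural extension is
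$$\underline E_n(f):=\sup\Big\{\mu\in\mathbb R\colon f-\mu\geq\sum_{j=1}^m g_j(X_{i_j})\,\mathbb I_{B_j}\Big\},\tag{1}$$
where the sums range over all finite families with $\underline P(g_j)\geq0$ and with events $B_j$ that do not depend on $X_{i_j}$. This is the notion of de Cooman et al. (2011). The formula also makes sense for bounded functions on infinite spaces, where for $n=2$ it gives the subset-independent natural extension of De Bock (2017a).

A *line* of $p\in\mathbb R^{\mathcal X^n}$ is a vector in $\mathbb R^{\mathcal X}$ obtained by fixing all variables but one. Let
$$K^{(n)}:=\{p\in\mathbb R^{\mathcal X^n}\colon\text{every line of }p\text{ belongs to }K\}.$$
A mass function gives non-negative expectation to all the sums in Equation (1) if and only if it belongs to $K^{(n)}$. Linear programming duality therefore gives the well-known formula
$$\underline E_n(f)=\min\{\langle f,p\rangle\colon p\in K^{(n)},\ \|p\|_1=1\}.\tag{2}$$

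**Definition 3.** For a fixed local model $\mathcal M$, the problem $\mathrm{INE}(\mathcal M)$ takes as input a chain gamble $f$ on some $\mathcal X^n$ for which either $\underline E_n(f)\leq-1$ or $\underline E_n(f)\geq0$. It asks whether $\underline E_n(f)\leq-1$.

Numbers are written in binary. Since $f$ can be shifted and rescaled, bisection shows that this problem is polynomial-time equivalent to computing $\underline E_n(f)$ to within $2^{-k}$, for arbitrary chain gambles and with $k$ given in unary.

## 4. A Complete Classification

Let $\widehat{\mathcal M}$ be the set of all mass functions in the affine hull of $\mathcal M$. It is what remains of $\mathcal M$ when only its precise assessments are kept. Its cone is $V\cap\mathbb R_{\geq0}^{\mathcal X}$, where $V$ is the span of $K$.

If $\widehat{\mathcal M}$ is a simplex, then every element of $\mathcal M$ is a unique mixture of the vertices of $\widehat{\mathcal M}$. The mixing weights form a local model $\mathcal M^\circ$ on the set of these vertices, which we call the *reduced model*. Its cone has non-empty interior. If $K$ itself has non-empty interior, then simply $\mathcal M^\circ=\mathcal M$.

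**Definition 4.** A local model $\mathcal M$ is

- *precise* if it is a singleton;
- of *vacuous type* if $\mathcal M=\widehat{\mathcal M}$ and this set is a simplex with at least two vertices;
- of *ratio type* if $\widehat{\mathcal M}$ is a simplex, $\mathcal M\neq\widehat{\mathcal M}$, and $\mathcal M^\circ$ consists of all mass functions that satisfy some finite list of constraints $p(a)\leq r\,p(b)$, with $a\neq b$ and rational $r>0$;
- of *general type* otherwise.

**Theorem 5.** *For every local model $\mathcal M$, the problem $\mathrm{INE}(\mathcal M)$ is*

1. *in P if $\mathcal M$ is precise;*
2. *NP-complete if $\mathcal M$ is of vacuous type;*
3. *PSPACE-complete if $\mathcal M$ is of ratio type;*
4. *EXPTIME-complete if $\mathcal M$ is of general type.*

*Each hardness result holds for chain gambles whose width is bounded by a constant that depends only on $\mathcal M$.*

For comparison, the same problem for the strong product is always in NP, because the minimum is attained at a product of vertices of $\mathcal M$.

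A binary model that is neither precise nor vacuous is of ratio type. Epistemically independent tosses of a coin with bias in $[1/3,2/3]$ are therefore PSPACE-complete. On three or more outcomes, every non-trivial linear-vacuous mixture is of general type. By the time hierarchy theorem, for each model of general type there is some $c>0$ such that no algorithm solves all instances of size $N$ in time $O(2^{N^c})$.

On larger spaces, one assessment is enough to reach this last case.

**Corollary 6.** *Let $\mathcal X$ be any set, finite or infinite, with at least three elements. Let $A$ be a non-empty proper subset of $\mathcal X$, and let $\underline P$ be the natural extension of the assessment $\underline P(\mathbb I_A)=\alpha$, with $\alpha\in(0,1)$ rational. Then there is a partition of $\mathcal X$ into three events such that the problem of Definition 3 is EXPTIME-complete for the chain gambles that depend on each variable only through this partition.*

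## 5. Epistemic Independence and No-Signalling

We now explain where the exponential hardness comes from. Consider players who each receive a question and return an answer. A *box* assigns to every tuple $q$ of questions a mass function $s(\cdot\,|\,q)$ on the tuples of answers. It is *no-signalling* if the distribution of the answers of any set of players depends only on the questions of those players (Popescu and Rohrlich, 1994).

Let $\mathcal M_\square$ be the local model for a pair of bits $(q,a)$ that only states that $q$ is fair. Its cone is
$$K_\square:=\{p\geq0\colon p(0,0)+p(0,1)=p(1,0)+p(1,1)\}.$$

**Proposition 7.** *The mass functions in $K_\square^{(n)}$ are exactly those of the form $p(q,a)=2^{-n}s(a\,|\,q)$, where $s$ is a no-signalling box for $n$ players with binary questions and answers.*

A team of such players can imitate one player with a long question by sharing the answer as a parity, an idea that we take from Barrett and Pironio (2005). Moreover, the computation of a verifier can be handed to two extra players, whose consistency a scanner can check. Together with the theorem of Kalai et al. (2014), this gives the following result.

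**Proposition 8.** *Let $\mathcal M=\mathcal M_\square$ and let $\Lambda$ be a language in EXPTIME. There is a polynomial-time algorithm that maps each string $z$ to a rational $\gamma\in(0,1)$ and a scanner, with a number of states independent of $z$, that recognises an event $F$ such that*
$$z\in\Lambda\Rightarrow\underline E_n(\mathbb I_F)=0\qquad\text{and}\qquad z\notin\Lambda\Rightarrow\underline E_n(\mathbb I_F)\geq\gamma.$$

To transfer this to other models, we say that a cone $K\subseteq\mathbb R_{\geq0}^{\mathcal X}$ *encodes* a language $\Lambda$ if a polynomial-time algorithm maps each string $z$ to a chain gamble $f$ of bounded width and a rational $\gamma>0$ such that

- **E1:** if $z\in\Lambda$, then $\langle f,p\rangle\leq-\gamma\|p\|_1$ for some non-zero $p\in K^{(n)}$;
- **E2:** if $z\notin\Lambda$, then $\langle f,p\rangle\geq0$ for all $p\in K^{(n)}$.

In that case, $z\mapsto f/\gamma$ reduces $\Lambda$ to $\mathrm{INE}(\mathcal M)$.

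The first step deals with models that consist of precise assessments only. A long block of variables with such a model imitates one variable with model $\mathcal M_\square$, up to an exponentially small error. The underlying geometry is that of the retracts and kite–square sandwiches of Aubrun et al. (2019, 2021).

**Proposition 9.** *Let $V$ be a rational subspace of $\mathbb R^{\mathcal X}$. If $V\cap\mathbb R_{\geq0}^{\mathcal X}$ is not simplicial, then it encodes every language in EXPTIME.*

The second step turns inequalities into precise assessments. A penalty confines blocks of variables to a face, and the slack in one inequality for one extra variable can then be any small non-negative tensor over the span of that face.

**Proposition 10.** *Let $K\subseteq\mathbb R_{\geq0}^{\mathcal X}$ be a cone with span $V$ such that $K\neq V\cap\mathbb R_{\geq0}^{\mathcal X}$. Let $W$ be the span of a non-zero face of $K^{(k)}$, for some fixed $k$. Then $K$ encodes every language that $W\cap\mathbb R_{\geq0}^{\mathcal X^k}$ encodes.*

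Finally, as soon as an inequality involves three outcomes, two variables provide a suitable face.

**Proposition 11.** *Let $K\subseteq\mathbb R_{\geq0}^{\mathcal X}$ be a cone with non-empty interior that has a facet functional with at least three non-zero coefficients. Then $K^{(2)}$ has a face with span $W$ such that $W\cap\mathbb R_{\geq0}^{\mathcal X^2}$ is not simplicial.*

Models of ratio type escape these constructions. For them, Equation (2) can be approximated by a bipartite matching problem of exponential size, which the results of Fenner et al. (2016) allow us to solve in polynomial space.

## 6. Credal Networks under Epistemic Irrelevance

A credal network consists of a directed acyclic graph of finite variables, with a local model, given by its vertices, for each node and each value of its parents. Under epistemic irrelevance, its *extension* is the set of all joint mass functions $p$ with the following property (Cozman, 2000; De Bock, 2017b). For every node and every value $y$ of its non-descendants, the vector of probabilities $p(\cdot,y)$ belongs to the cone of the local model that $y$ selects.

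An *inference* is the lower probability of a value of one node, possibly conditional on evidence about other nodes. We assume that the evidence has positive lower probability, so that the usual updating rules agree.

**Theorem 12.** *Deciding whether an inference is at least a given rational number is EXPTIME-complete. Moreover, there is a constant $w$ such that each of the following problems is EXPTIME-hard.*

1. *The same decision problem without evidence, for polytrees with at most two parents and $w$ states per node in which every local lower probability is at least $1/w$.*
2. *For any fixed rational $\eta\in(0,1/2)$, distinguishing an inference of at most $\eta$ from one of at least $1-\eta$, for polytrees with at most two parents and $w$ states per node, positive local lower probabilities and a single observed node.*
3. *Deciding whether an inference without evidence is zero, for networks with binary variables and treewidth at most $w$.*

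Under strong independence, the general decision problem is $\mathrm{NP}^{\mathrm{PP}}$-complete (de Campos and Cozman, 2005), and the networks in the second item admit the approximation scheme of Mauá et al. (2012). Under epistemic irrelevance, no polynomial-time algorithm for those networks achieves any fixed absolute error below $1/2$.

It remains to consider networks that are both binary and singly connected.

**Theorem 13.** *Computing inferences in polytrees with binary variables is #P-hard, even without evidence and with at most two parents per node.*

## 7. Conclusions and Future Work

The cost of epistemic independence can be read off from the local model. Apart from the precise and vacuous types, it is polynomial space for ratio constraints and exponential time for everything else. Efficient general algorithms for credal networks under epistemic irrelevance, on finite or infinite spaces, therefore need restrictions beyond bounded treewidth and small state spaces.

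Several questions remain. We have not tried to minimise the constant $w$, and the exact complexity of binary polytrees lies somewhere between #P-hardness and exponential time. For models of ratio type, our PSPACE algorithm reaches any prescribed precision, but it does not decide exact equality with a threshold. Finally, our hard instances need either high precision or unlikely evidence. This leaves room for algorithms that compute unconditional inferences in networks of bounded treewidth up to a fixed absolute error.

## Appendix A. Proofs and Additional Material

Throughout, constants may depend on the local model and on the language being reduced, but not on the input. Theorem 5 depends on the results of Section 5, so we prove those first.

### A.1 Proofs and Additional Material for Sections 2 and 3

**Proof of Lemma 2.** For sums, use block diagonal matrices, concatenating the first and last ones. For products, use Kronecker products. A linear map in the $i$-th variable replaces the matrices $A_i(x)$ by linear combinations of them. To split a variable, store the components read so far in the matrix index and apply $A_i$ at the last component. Finally, $\|f\|_\infty\leq\prod_iw_i\max_{x,j,l}|A_i(x)_{jl}|$, and the product of the denominators of all entries is a common denominator. ∎

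**Lemma 14.** *Let $K\subseteq\mathbb R_{\geq0}^{\mathcal X}$ be a cone with span $V$.*

1. *$K^{(n)}\subseteq V^{\otimes n}$. If $K=V\cap\mathbb R_{\geq0}^{\mathcal X}$, then $K^{(n)}$ consists of all non-negative elements of $V^{\otimes n}$.*
2. *If a non-negative matrix $T$ maps $K$ into a cone $C$, then $T^{\otimes n}$ maps $K^{(n)}$ into $C^{(n)}$.*
3. *A rational linear functional that is non-negative on $V\cap\mathbb R_{\geq0}^{\mathcal X}$ agrees on $V$ with a non-negative rational gamble.*

**Proof of Lemma 14.** Fix a projection onto $V$. All lines of $p$ lie in $V$ if and only if $p$ is unchanged when this projection is applied in any one variable, that is, if and only if $p\in V^{\otimes n}$. This proves the first claim. The second holds because every line of $T^{\otimes n}p$ is a non-negative combination of images of lines of $p$ under $T$. The third is Farkas' lemma. ∎

We also need the following standard description of a deterministic one-tape Turing machine that uses at most $N$ cells. Its configurations are words in $\Gamma^N$, for a fixed alphabet $\Gamma$. One step is a map $\sigma\colon\Gamma^N\to\Gamma^N$, defined on all words, such that $\sigma(y)_t$ is a fixed function of $(y_{t-1},y_t,y_{t+1})$, with a fixed symbol beyond the two ends. If two words $y$ and $y'$ are interleaved cell by cell, a scanner with boundedly many states can check whether $y'=\sigma(y)$.

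### A.2 Proofs and Additional Material for Section 5

**Proof of Proposition 7.** A mass function $p$ belongs to $K_\square^{(n)}$ if and only if, for every $i$, the sum $\sum_{a_i}p(q,a)$ does not depend on $q_i$. This holds for $2^{-n}s$ whenever $s$ is no-signalling. Conversely, if it holds, then summing out the answers of any set of players gives a function that depends on none of their questions. For the set of all players, this shows that $q$ is uniform, so $s:=2^np$ is a box. For the other sets, it shows that $s$ is no-signalling. ∎

**Theorem 15** (Kalai et al., 2014). *Every language $\Lambda$ in EXPTIME has a one-round proof system with a probabilistic polynomial-time verifier and polynomially many provers, with the following properties. If $z\in\Lambda$, then provers who each answer with a function of their own question can make the verifier accept with probability one. If $z\notin\Lambda$, then no no-signalling box makes it accept with probability above $1/2$.*

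**Proof of Proposition 8.** We transform the proof system of Theorem 15 in three steps.

*Step 1: binary answers.* Replace every prover by one player for each bit of its answer. Add a player whose question stands for the random string of the verifier and whose answer is ignored. After padding, there are $k$ players with questions $q_j\in\{0,1\}^m$ and answers $b_j\in\{0,1\}$, where $k$ and $m$ are polynomial in $|z|$.

Let $R(q,b)=0$ if all questions are those that the random string prescribes and the verifier rejects the answers, and let $R(q,b)=1$ otherwise. Given $z$, this predicate is computable in polynomial time, and the following statements hold.

(a) If $z\in\Lambda$, there are functions $\varphi_j$ such that $R(q,(\varphi_j(q_j))_j)=1$ for all $q$.

(b) If $z\notin\Lambda$, then for every no-signalling box there is some $q$ for which $R(q,b)=0$ has probability at least $1/2$.

Statement (a) is immediate. For (b), give the same question to all players who replace the same prover and ignore the extra player. This turns the box into a no-signalling box for the provers. It is rejected with probability at least $1/2$ on average over the random string, and hence for some random string.

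*Step 2: a local verifier.* Take a Turing machine that computes $R$ from the input $z,q_1,b_1,\dots,q_k,b_k$ in at most $T$ steps on $N$ cells, with $T$ and $N$ polynomial in $|z|$. We may assume that $\Gamma=\{0,1\}^c$ and that a symbol that carries the rejecting state never changes. Call a word *rejecting* if it contains such a symbol, and let $y_0(q,b)$ be the initial configuration.

Add two players, with questions $y,y'\in\Gamma^N$ and answers $e,e'\in\{0,1\}$. The $k+2$ players *fail* if at least one of the following holds:

- **F1:** $y'\in\{y,\sigma(y)\}$ and $e\neq e'$;
- **F2:** $y$ is rejecting and $e=1$;
- **F3:** $y=y_0(q,b)$ and $e=0$.

Suppose that $z\in\Lambda$. Let $\psi(y):=0$ if the orbit of $y$ under $\sigma$ contains a rejecting word, and $\psi(y):=1$ otherwise. Since $\sigma$ maps rejecting words to rejecting words, $\psi\circ\sigma=\psi$. By (a), the answers $b_j=\varphi_j(q_j)$, $e=\psi(y)$ and $e'=\psi(y')$ never fail.

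Suppose that $z\notin\Lambda$, and consider a no-signalling box that fails with probability at most $\epsilon$ for every tuple of questions. Let $\pi(y)$ and $\pi'(y')$ be the probabilities that $e=1$ and that $e'=1$; by no-signalling, they depend only on the indicated question. By F1,
$$|\pi(y)-\pi(\sigma(y))|\leq|\pi(y)-\pi'(\sigma(y))|+|\pi'(\sigma(y))-\pi(\sigma(y))|\leq2\epsilon.$$
By F2, $\pi(y)\leq\epsilon$ for rejecting $y$. Hence $\pi(y_0(q,b))\leq(2T+1)\epsilon$ whenever $R(q,b)=0$.

Fix such a pair $(q,b)$, and ask the questions $q$, $y=y_0(q,b)$ and any $y'$. By F3, the probability that the first $k$ players answer $b$ while $e=0$ is at most $\epsilon$. The probability that they answer $b$ is therefore at most $(2T+2)\epsilon$, and by no-signalling this probability does not depend on $y$ or $y'$. Summing over $b$ and using (b), we find that $1/2\leq2^k(2T+2)\epsilon$. Consequently, every no-signalling box fails with probability at least $2^{-k-2}/(T+1)$ for some tuple of questions.

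*Step 3: binary questions.* Replace each of the $k+2$ players by a team that has one member for each bit of the question. Every member answers with one bit, and the answer of the team is the parity of these bits. There are $n=km+2cN$ members, each of which is a variable with model $\mathcal M_\square$. Let $F$ be the event that the teams fail, and let $\gamma:=2^{-n-k-2}/(T+1)$.

If $z\notin\Lambda$, Proposition 7 shows that every mass function in $K_\square^{(n)}$ induces a no-signalling box for the teams, and that it gives each tuple of questions probability $2^{-n}$. Hence $\underline E_n(\mathbb I_F)\geq\gamma$.

If $z\in\Lambda$, let the teams answer independently, each with a uniformly random string whose parity is the non-failing answer of Step 2. When the answer of one member is summed out, the other answers in its team are uniform whatever the question. With uniform questions, we thus obtain a mass function in $K_\square^{(n)}$ that gives $F$ probability zero.

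It remains to order the variables. For $t=1,\dots,N$, list the $c$ members for $y_t$, then the $c$ members for $y'_t$, and then, if cell $t$ of the initial configuration holds a bit of some $q_j$, the member for that bit. The scanner stores the last three symbols of $y$ and $y'$, the running parities for $e$, $e'$ and the current $b_j$, and one flag for each of the conditions $y'=y$, $y'=\sigma(y)$, "$y$ is rejecting" and $y=y_0(q,b)$. The last flag can be maintained because the cell for $b_j$ directly follows those for $q_j$, at which point the parity $b_j$ is known. The number of states is therefore independent of $z$. ∎

The next lemma is a rational, polyhedral form of the sandwich theorem of Aubrun et al. (2021). The reduction to polygons follows Aubrun et al. (2019).

**Lemma 16.** *Let $L\subseteq\mathbb R_{\geq0}^{\mathcal X}$ be a non-simplicial cone with span $V$. Then there are rational vectors $v_0,v_1,v_2\in V$, rational gambles $g_0,g_1,g_2$ and a rational $\rho\in(0,1)$ such that*

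1. *$|v_1|\leq v_0$, $|v_2|\leq v_0$ and $|v_1v_2|\leq\rho^2v_0^2$ pointwise;*
2. *$g_0\pm g_1$ and $g_0\pm g_2$ are non-negative on $L$;*
3. *$\langle g_i,v_i\rangle=1$, and $|\langle g_i,v_j\rangle|\leq\rho$ for $i\neq j$.*

**Proof of Lemma 16.** Call a cone $C$ a *retract* of $L$ if there are rational linear maps $\iota$ and $\pi$ between their spans such that $\iota(C)\subseteq L$, $\pi(L)\subseteq C$ and $\pi\iota$ is the identity. This relation is transitive. By transposition, it is preserved under passing to the dual cones, taken relative to the spans.

Every facet of a cone is a retract of it. Indeed, let $\phi$ be its functional, let $\phi(u)=1$ and let $u'$ lie in the relative interior of the facet. For large $t$, the map $v\mapsto v+\phi(v)(tu'-u)$ fixes the facet and sends every generator of the cone into it.

Let $C$ be a non-simplicial retract of $L$ of least dimension. A cone is simplicial if and only if its dual is, so minimality implies that all facets of $C$ and of its dual are simplicial. A cross-section of $C$ is thus a polytope that is both simple and simplicial. Such a polytope is a simplex or a polygon (Brøndsted, 1983, §12). Hence $C$ is the cone over a polygon with at least four sides.

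Choose four sides in cyclic order, with rational facet functionals $e_1,\dots,e_4$ and rational points $u_1,\dots,u_4$ in their relative interiors. Then $e_i(u_j)\geq0$, with equality exactly if $i=j$. Both quadruples are in convex position, in this cyclic order. After positive rational rescaling, we can therefore assume that $u_1+u_3=u_2+u_4$, $e_1+e_3=e_2+e_4$ and $(e_1+e_3)(u_1+u_3)=1$. Let
$$v_0:=\iota(u_1+u_3),\qquad v_1:=\iota(u_1-u_3),\qquad v_2:=\iota(u_2-u_4),$$
and let $g_0,g_1,g_2$ be gambles that agree on $V$ with $(e_1+e_3)\pi$, $(e_3-e_1)\pi$ and $(e_4-e_2)\pi$.

The second claim is clear. For the third, expand $\langle g_i,v_j\rangle$ and drop the terms $e_l(u_l)=0$. What remains is a signed sum of positive numbers that add up to one. All signs are positive if $i=j$, and both signs occur otherwise. For instance, $\langle g_1,v_1\rangle=e_3(u_1)+e_1(u_3)=1$ and $\langle g_1,v_0\rangle=e_3(u_1)-e_1(u_3)$.

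For the first claim, fix $x\in\mathcal X$. The functional $u\mapsto\iota(u)(x)$ is non-negative on $C$, so $|v_1(x)|$ and $|v_2(x)|$ are at most $v_0(x)$. Unless this functional is zero, it vanishes on at most one of the $u_j$, and then at least one of the two inequalities is strict. As there are only finitely many strict inequalities, a suitable $\rho$ exists. ∎

**Proof of Proposition 9.** Let $L:=V\cap\mathbb R_{\geq0}^{\mathcal X}$; we may assume that it spans $V$. Take $v_j$, $g_j$ and $\rho$ from Lemma 16, and $n$, $F$ and $\gamma$ from Proposition 8.

The span of $K_\square$ has the basis
$$\chi_0:=\tfrac14,\qquad\chi_1(q,a):=\tfrac14(-1)^a(1-q),\qquad\chi_2(q,a):=\tfrac14(-1)^aq.$$
For $t\in\{0,1,2\}^n$, let $\chi_t:=\chi_{t_1}\otimes\dots\otimes\chi_{t_n}$. By Lemma 14, $\sum_tc_t\chi_t$ belongs to $K_\square^{(n)}$ if and only if
$$\sum_tc_t\prod_{i=1}^n\lambda_i(t_i)\geq0\tag{3}$$
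for all $\lambda_i\in\{(1,\pm1,0),(1,0,\pm1)\}$. Equivalently, Equation (3) holds for all $\lambda_i$ in the cone $D:=\{\lambda\colon|\lambda(1)|+|\lambda(2)|\leq\lambda(0)\}$ that these four vectors generate. The dual basis $1,8\chi_1,8\chi_2$ is bounded by two, so the coefficients of a mass function satisfy $|c_t|\leq2^n$.

Let $h_t:=\langle\mathbb I_F-\gamma,\chi_t\rangle$. Then $|h_t|\leq1$, and $h$ is a chain gamble of bounded width by Lemma 2. Choose $k=O(n+\log(1/\gamma))$ such that $6^n((1+6\rho^k)^n-1)\leq\gamma/2$, and define a gamble on $\mathcal X^{kn}$ by
$$f:=\sum_th_t\;g_{t_1}^{\otimes k}\otimes\dots\otimes g_{t_n}^{\otimes k}.$$
Storing $t_i$ in the matrix index along the $i$-th block represents $f$ as a chain gamble of at most three times the width of $h$.

*Proof of E2.* Let $z\notin\Lambda$ and $p\in L^{(kn)}$, and put $c_t:=\langle g_{t_1}^{\otimes k}\otimes\dots\otimes g_{t_n}^{\otimes k},p\rangle$. For $j\in\{1,2\}$,
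$$g_0^{\otimes k}\pm g_j^{\otimes k}=2^{1-k}\sum_{\substack{\epsilon\in\{-1,1\}^k\\ \epsilon_1\cdots\epsilon_k=\pm1}}\ \bigotimes_{l=1}^k(g_0+\epsilon_lg_j).$$
By Lemmas 14 and 16, each factor on the right agrees on $V$ with a non-negative gamble, and $p$ is a non-negative element of $V^{\otimes kn}$. Hence $c$ satisfies Equation (3). Proposition 8 now gives $\langle f,p\rangle=\langle\mathbb I_F-\gamma,\sum_tc_t\chi_t\rangle\geq0$.

*Proof of E1.* Let $z\in\Lambda$, and let $\sum_tc_t\chi_t$ be a mass function in $K_\square^{(n)}$ that gives $F$ probability zero. Then $\langle h,c\rangle=-\gamma$. Define
$$\tilde v_0:=(1+\rho^k)v_0^{\otimes k},\qquad\tilde v_1:=v_1^{\otimes k},\qquad\tilde v_2:=v_2^{\otimes k},\qquad p:=\sum_tc_t\,\tilde v_{t_1}\otimes\dots\otimes\tilde v_{t_n}.$$
At each point of $\mathcal X^k$, both $|\tilde v_1|$ and $|\tilde v_2|$ are at most $v_0^{\otimes k}$, and the smaller of the two is at most $\rho^kv_0^{\otimes k}$. So $(\tilde v_0,\tilde v_1,\tilde v_2)$ takes values in $D$. Equation (3) then gives $p\geq0$, and $p\in L^{(kn)}$ by Lemma 14.

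Let $G_{ij}:=\langle g_i^{\otimes k},\tilde v_j\rangle$. Each entry of $G-I$ has absolute value at most $2\rho^k$, so the $\ell_\infty$ operator norm of $G^{\otimes n}-I$ is at most $(1+6\rho^k)^n-1$. Since $\|h\|_1\|c\|_\infty\leq6^n$,
$$\langle f,p\rangle=\langle h,G^{\otimes n}c\rangle\leq-\gamma+6^n\big((1+6\rho^k)^n-1\big)\leq-\gamma/2.$$
Moreover, $\|p\|_1\leq(12\|v_0\|_1^k)^n$, and this bound is computable in polynomial time. ∎

**Proof of Proposition 10.** Outcomes at which all of $V$ vanishes play no role, so assume that there are none. The relative interior of $K$ then consists of strictly positive vectors. Join a rational point in it to a rational point of $(V\cap\mathbb R_{\geq0}^{\mathcal X})\setminus K$. This segment leaves $K$ at a strictly positive point $p_0$. Choose a rational facet functional $\phi$ with $\langle\phi,p_0\rangle=0$, and some $p_1\in K$ with $\langle\phi,p_1\rangle=1$.

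Let $\mathcal F$ be the given face and let $L:=W\cap\mathbb R_{\geq0}^{\mathcal X^k}$. Let $\tau$ be a rational gamble that is non-negative on $K^{(k)}$ and whose zero set there is $\mathcal F$. Take $u$ in the relative interior of $\mathcal F$, scaled so that its non-zero values are at least one. Every element of $W$ vanishes wherever $u$ does.

Let $f$ be the chain gamble on $(\mathcal X^k)^n$ that the encoding by $L$ assigns to $z$, rescaled so that $\gamma=1$. For $x_0\in\mathcal X$ and $x_1,\dots,x_n\in\mathcal X^k$, let
$$f'(x_0,x_1,\dots,x_n):=\phi(x_0)f(x_1,\dots,x_n)+M\sum_{j=1}^n\tau(x_j),$$
with $M$ specified below. By Lemma 2, this is a chain gamble of bounded width on $\mathcal X^{1+kn}$. By a *block line* we mean a vector obtained by fixing all arguments except one of $x_1,\dots,x_n$.

*Proof of E1.* Take $s\in L^{(n)}$ with $\|s\|_1=1$ and $\langle f,s\rangle\leq-1$, and let
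$$p:=p_0\otimes u^{\otimes n}+\epsilon\,p_1\otimes s.$$
The lines of $p$ in the variable $x_0$ are non-negative combinations of $p_0$ and $p_1$. A block line has the form $\lambda u+\epsilon p_1(x_0)v$, with $v\in W$ and $\|v\|_1\leq1$. Either $\lambda\geq\min p_0$, or $u$ vanishes at one of the fixed arguments, in which case $\lambda=0$ and $v=0$. For a small enough constant $\epsilon>0$, all block lines therefore lie in $\mathcal F$. Hence $p\in K^{(1+kn)}$, the terms with $\tau$ vanish, and $\langle f',p\rangle=\epsilon\langle f,s\rangle\leq-\epsilon$. Since $\|p\|_1\leq2^{O(n)}$, E1 follows.

*Proof of E2.* Let $p\in K^{(1+kn)}$. Its block lines lie in $K^{(k)}$, so $\Delta:=\sum_j\langle\tau(X_j),p\rangle\geq0$. The tensor $s:=\sum_{x_0}\phi(x_0)p(x_0,\cdot)$ is non-negative, and $\langle f',p\rangle=\langle f,s\rangle+M\Delta$.

Fix a projection $\Pi$ onto $W$. There is a constant $C_1$ such that
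$$\|v-\Pi v\|_1\leq C_1\langle\tau,v\rangle\quad\text{for all }v\in K^{(k)}.$$
Indeed, by subadditivity it suffices to check this on finitely many generators, and the left side vanishes whenever the right side does. Apply this bound to the block lines of $p$ and project one block at a time. With $\|\Pi\|$ the $\ell_1$ operator norm, this gives
$$d:=\|s-\Pi^{\otimes n}s\|_1\leq\|\Pi\|^n\|\phi\|_\infty C_1\Delta.$$
The tensor $s':=\Pi^{\otimes n}s+d\,u^{\otimes n}$ belongs to $W^{\otimes n}$. It is non-negative where $u^{\otimes n}\geq1$ and zero elsewhere. Hence $s'\in L^{(n)}$, which implies that $\langle f,s'\rangle\geq0$. Moreover, $\|s-s'\|_1\leq d(1+\|u\|_1^n)\leq C^n\Delta$ for some integer constant $C$. Choose $M\geq C^n\|f\|_\infty$, as Lemma 2 allows us to do in polynomial time. Then $\langle f',p\rangle\geq-C^n\|f\|_\infty\Delta+M\Delta\geq0$. ∎

**Lemma 17.** *Let $\phi$ be a facet functional of a cone $K\subseteq\mathbb R_{\geq0}^{\mathcal X}$ with non-empty interior. Then either $\phi$ is a positive multiple of some $\delta_x$, or $\phi$ has coefficients of both signs and every point in the relative interior of its facet is strictly positive.*

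**Proof of Lemma 17.** Some coefficient is positive, because $\phi$ is positive on the interior of $K$. If no coefficient is negative, then the facet lies in a coordinate hyperplane. The same is true if a coordinate vanishes at a relative interior point of the facet. Since the facet spans the kernel of $\phi$, in both cases $\phi$ is a positive multiple of some $\delta_x$. ∎

**Proof of Proposition 11.** Let $\phi$ be the given functional and let $p_0$ lie in the relative interior of its facet. By Lemma 17, $p_0$ is strictly positive, and there are distinct outcomes $a,b,c$ such that $\phi(b)$ and $\phi(c)$ have the same sign and $\phi(a)$ has the opposite sign. For small $\epsilon>0$, consider
$$u:=p_0\otimes p_0+\epsilon\,\phi(b)\,\delta_b\otimes\delta_b.$$
Row $b$ and column $b$ of $u$ lie in the interior of $K$. All other lines are positive multiples of $p_0$, at which only the facet inequality for $\phi$ is tight. The smallest face of $K^{(2)}$ that contains $u$ therefore has span
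$$W=\{v\colon\langle\phi,v(x,\cdot)\rangle=\langle\phi,v(\cdot,x)\rangle=0\text{ for all }x\neq b\}.$$
Consider the face of $W\cap\mathbb R_{\geq0}^{\mathcal X^2}$ on which $v$ vanishes outside $\{a,b,c\}^2$ and at $(b,b)$ and $(c,c)$. In the coordinates $\xi_{xy}:=|\phi(x)\phi(y)|\,v(x,y)$, its equations are
$$\xi_{ca}=\xi_{cb},\qquad\xi_{ac}=\xi_{bc},\qquad\xi_{aa}=\xi_{ab}+\xi_{ac}=\xi_{ba}+\xi_{ca}.$$
Eliminating $\xi_{ca}$, $\xi_{ac}$ and $\xi_{aa}$ leaves four non-negative coordinates with the single equation $\xi_{ab}+\xi_{bc}=\xi_{ba}+\xi_{cb}$. This face is a copy of $K_\square$, which is not simplicial. Since faces of simplicial cones are simplicial, the result follows. ∎

### A.3 Proofs and Additional Material for Section 4

**Lemma 18.** *If $\widehat{\mathcal M}$ is a simplex, then $\mathrm{INE}(\mathcal M)$ and $\mathrm{INE}(\mathcal M^\circ)$ reduce to each other in polynomial time, without any change of width.*

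**Proof of Lemma 18.** Let $T$ be the matrix whose columns are the vertices of $\widehat{\mathcal M}$. They form a basis of $V$ whose coordinate functionals are non-negative on $V\cap\mathbb R_{\geq0}^{\mathcal X}$. By Lemma 14, there is a non-negative rational matrix $S$ with $ST=I$, and then $TS$ is the identity on $V$.

Let $C$ be the cone of $\mathcal M^\circ$. By Lemma 14, $T^{\otimes n}$ and $S^{\otimes n}$ are mutually inverse bijections between $C^{(n)}$ and $K^{(n)}$, and they preserve total mass because $T$ does. Applying the transpose of $T$ or of $S$ in every variable of a gamble therefore preserves the value in Equation (2). Lemma 2 completes the proof. ∎

**Lemma 19.** *If $\mathcal M$ is of ratio type, then $\mathrm{INE}(\mathcal M)$ is in PSPACE.*

**Proof of Lemma 19.** By Lemma 18, we may assume that $\mathcal M=\mathcal M^\circ$. Since $K$ then has non-empty interior, there is a rational $v\geq1$ with $rv(b)-v(a)\geq1$ for each defining constraint $p(a)\leq rp(b)$. For $x,y\in\mathcal X^n$, write $x\to_ry$ if $x$ and $y$ differ in one variable only, where they take the values $a$ and $b$ of such a constraint.

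Compute an integer $\Phi\geq\|f\|_\infty\|v\|_1^n$ and put $D:=2\Phi+1$. Let $H$ be the set of all $h\colon\mathcal X^n\to\{0,\dots,D\}$ such that $h(x)\leq rh(y)+1$ whenever $x\to_ry$, and let $m:=\min_{h\in H}\langle f,h\rangle$.

For every $h\in H$, we have $h+v^{\otimes n}\in K^{(n)}$. Hence $\underline E_n(f)\geq0$ implies that $m\geq-\Phi$. For every mass function $p\in K^{(n)}$, we have $\lceil Dp\rceil\in H$. Hence $\underline E_n(f)\leq-1$ implies that $m\leq-D+\|f\|_1\leq-\Phi-1$. It therefore suffices to compute $m$.

We turn this into a closure problem, as in Picard (1976) and Hochbaum and Naor (1994). Let $Q$ be a common denominator for $f$. Form a directed graph with a node $(x,j)$ of weight $Qf(x)$ for all $x\in\mathcal X^n$ and $1\leq j\leq D$, and a node $\infty$ of weight $QD\Phi+1$. For $j\geq2$, add an arc from $(x,j)$ to $(x,j-1)$ and, whenever $x\to_ry$, an arc to $(y,\lceil(j-1)/r\rceil)$. The latter node is read as $\infty$ if its second component exceeds $D$.

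A set of nodes is *closed* if no arc leaves it. The closed sets that avoid $\infty$ are exactly the sets $\{(x,j)\colon j\leq h(x)\}$ with $h\in H$, and those that contain $\infty$ have positive weight. The least weight of a closed set is therefore $Qm$.

Next, form a bipartite graph. A node of weight $\omega<0$ gets $|\omega|$ copies on the left, and a node of weight $\omega>0$ gets $\omega$ copies on the right. Join a left and a right copy if the second node is reachable from the first. Write $N(A)$ for the set of neighbours of a set $A$ of left vertices.

A closed set has weight at least $|N(A)|-|A|$, where $A$ consists of the copies of its negative nodes. Conversely, for any $A$, the nodes that are reachable from $A$ form a closed set of weight at most $|N(A)|-|A|$. By the defect form of Hall's theorem,
$$Qm=\min_A\big(|N(A)|-|A|\big)=\nu-\ell,$$
where $\nu$ is the size of a maximum matching and $\ell$ is the number of left vertices.

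This graph has $2^{\mathrm{poly}}$ vertices, and Savitch's theorem decides adjacency in polynomial space. Fenner et al. (2016) prove that bipartite perfect matching on $J$ vertices has uniform circuits of size $J^{O(\log J)}$ and depth $O(\log^2J)$. Evaluating these circuits depth first takes space polylogarithmic in $J$. Finally, $\nu$ is determined by perfect matching tests, after adding suitable numbers of vertices that are adjacent to all original vertices on the other side. Recomputing adjacencies when they are needed, we obtain $m$ in polynomial space. ∎

**Lemma 20.** *If $\mathcal M=\mathcal M^\circ$ is of ratio type, then $K$ encodes every language in PSPACE.*

**Proof of Lemma 20.** Let $\Lambda$ be in PSPACE and take a polynomial-space machine for its complement. We may assume that it has a single accepting configuration $y_*$, with $\sigma(y_*)=y_*$. Thus $z\in\Lambda$ if and only if the orbit of the initial configuration $y_0$ avoids $y_*$.

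For $y\in\Gamma^N$, let $\bar y\in\{0,1\}^{|\Gamma|N}$ be obtained by replacing each symbol with the corresponding unit vector. These strings are non-zero and pairwise incomparable. Put $n:=2|\Gamma|N$, and write the elements of $\{0,1\}^n$ as pairs of strings, interleaved cell by cell. Define a gamble $g$ on $\{0,1\}^n$ by requiring that, for all $u$,
$$\langle g,u\rangle=u(\bar y_*,0)-u(\bar y_0,0)+\sum_{y\in\Gamma^N}\sum_{k=0}^1\Big[2u\big(\bar y,\overline{\sigma^k(y)}\big)-u(\bar y,0)-u\big(0,\overline{\sigma^k(y)}\big)\Big].$$
Then $\langle g,1\rangle=0$. For each $k$, a scanner with boundedly many states recognises the pairs $(\bar y,\overline{\sigma^k(y)})$. The other two sums over $y$ arise from the indicator of these pairs by applying the linear map $\delta_0,\delta_1\mapsto\delta_0$ in all variables of one half. By Lemma 2, $g$ is a chain gamble of bounded width.

If $u$ is non-decreasing, each bracket is at least $|u(\bar y,0)-u(0,\overline{\sigma^k(y)})|$. The brackets for $(y,1)$ and $(\sigma(y),0)$ then add up to at least $u(\bar y,0)-u(\overline{\sigma(y)},0)$. If $z\notin\Lambda$, summing along the orbit from $y_0$ to $y_*$ shows that $\langle g,u\rangle\geq0$ for every non-decreasing $u$.

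If $z\in\Lambda$, let $U$ be the set of words whose orbit avoids $y_*$. Then $y\in U$ if and only if $\sigma(y)\in U$. Let $u^*$ be the indicator of the pairs in which at least one component dominates $\bar y$ for some $y\in U$. This function is non-decreasing and makes all brackets vanish, so $\langle g,u^*\rangle=-1$.

Since $K\neq\mathbb R_{\geq0}^{\mathcal X}$, some constraint $p(a)\leq rp(b)$ defines a facet. Let $p_0$ be a rational mass function in its relative interior; it is strictly positive by Lemma 17. Identify $a$ with $0$ and $b$ with $1$. Let $f:=g/p_0^{\otimes n}$ on $\{a,b\}^n$ and $f:=0$ elsewhere. By Lemma 2, $f$ has the same width as $g$.

For any $p\in K^{(n)}$, the function $p/p_0^{\otimes n}$ is non-decreasing on $\{a,b\}^n$, because $p_0(a)=rp_0(b)$. This proves E2.

For E1, extend $u^*$ to $\mathcal X^n$ by reading every outcome other than $b$ as $0$, and let $p:=p_0^{\otimes n}(1+\epsilon u^*)$. Every line of $p$ is a positive multiple of $p_0$ or of $p_0(1+\epsilon\delta_b)$. Both vectors lie in $K$ for a small enough constant $\epsilon\in(0,1)$. Then $\langle f,p\rangle=-\epsilon$ and $\|p\|_1\leq2$. ∎

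**Proof of Theorem 5.** If $\mathcal M=\{p\}$, then $\underline E_n(f)=\prod_i\sum_xp(x)A_i(x)$, which is computable in polynomial time.

If $\mathcal M$ is of vacuous type, Lemma 18 allows us to assume that $K=\mathbb R_{\geq0}^{\mathcal X}$ with $|\mathcal X|\geq2$. Then $\underline E_n(f)=\min f$, so the problem is in NP. Let $\chi$ map $\mathcal X$ onto $\{-1,1\}$. For positive integers $c_1,\dots,c_n$, the gamble $(\sum_ic_i\chi(x_i))^2-1$ has width at most five. Its minimum is $-1$ if these integers can be split into two parts with equal sums, and non-negative otherwise. This is a reduction from the NP-complete partition problem.

For the ratio type, combine Lemmas 18–20.

Finally, let $\mathcal M$ be of general type. Equation (2) is a linear program of exponential size, so the problem is in EXPTIME. For hardness, we distinguish two cases.

If $\widehat{\mathcal M}$ is not a simplex, then its cone encodes every language in EXPTIME by Proposition 9. Either this cone is $K$, or Proposition 10 applies with $k=1$ and with $K$ itself as the face.

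If $\widehat{\mathcal M}$ is a simplex, Lemma 18 allows us to assume that $K$ has non-empty interior. If every facet functional had at most two non-zero coefficients, Lemma 17 would imply that $\mathcal M$ is precise, of vacuous type or of ratio type. So some facet functional has at least three, and in particular $K\neq\mathbb R_{\geq0}^{\mathcal X}$. Propositions 11, 9 and 10 now show that $K$ encodes every language in EXPTIME. ∎

**Proof of Corollary 6.** We have $\underline P(g)=\alpha\inf_Ag+(1-\alpha)\inf g$. Choose a three-element set $\mathcal Y\subseteq\mathcal X$ that meets both $A$ and its complement. Choose a map $\kappa\colon\mathcal X\to\mathcal Y$ that fixes $\mathcal Y$ and preserves membership of $A$; its fibres form the partition.

Give $\mathcal Y$ the local model $\{p\colon p(A\cap\mathcal Y)\geq\alpha\}$. It is of general type, because its cone has non-empty interior and the facet functional $\mathbb I_{A\cap\mathcal Y}-\alpha$ has three non-zero coefficients. Restricting a gamble to $\mathcal Y$ does not decrease its lower prevision, and composing a gamble on $\mathcal Y$ with $\kappa$ preserves it. The inequalities in Equation (1) can therefore be restricted from $\mathcal X^n$ to $\mathcal Y^n$, and pulled back in the other direction. Hence a gamble on $\mathcal Y^n$ and its pull-back have the same independent natural extension, and Theorem 5 applies. ∎

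### A.4 Proofs and Additional Material for Section 6

**Lemma 21.** *Consider the polytree with roots $X_1,\dots,X_n$ that have local model $\mathcal M$, and with nodes $Y_1,\dots,Y_n$ that have precise local models $t_i(y_i\,|\,y_{i-1},x_i)$, where $y_0$ is a constant. Its extension consists of the mass functions*
$$p(x)\prod_{i=1}^nt_i(y_i\,|\,y_{i-1},x_i)\quad\text{with }p\in K^{(n)}.$$
*Adding a precise child of $Y_n$ only adds the corresponding factor.*

**Proof of Lemma 21.** The non-descendants of $Y_i$ are all the roots and $Y_1,\dots,Y_{i-1}$. The constraints for the precise nodes are therefore equivalent to the stated factorisation, with an arbitrary mass function $p$. The non-descendants of $X_i$ are the other roots and $Y_1,\dots,Y_{i-1}$. Its constraint requires that each line of $p$ in the variable $x_i$, multiplied by $\prod_{j<i}t_j$, belongs to $K$. This factor does not depend on $x_i$ and is positive for some $y_1,\dots,y_{i-1}$. The constraints for the roots thus say exactly that $p\in K^{(n)}$. The same argument covers an extra child. ∎

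**Proof of Theorem 12.** The extension is described by a system of linear constraints of exponential size. Since the evidence $B$ has positive lower probability, the lower probability of $A$ given $B$ is at least $\mu$ if and only if the minimum of $p(A\cap B)-\mu p(B)$ over the extension is non-negative. Linear programming decides this in exponential time. We now prove the three hardness claims, using that EXPTIME is closed under complement.

*First claim.* Let $\mathcal M$ consist of the mass functions on three outcomes whose values are at least $1/4$. It is of general type. Let $f$ be an instance of $\mathrm{INE}(\mathcal M)$ of bounded width. We make its matrices stochastic, in the spirit of Turakainen (1969).

Choose a rational $\lambda>0$ such that all entries of all $\lambda A_i(x)$ lie in $[-1/2,1/2]$. In Lemma 21, let $Y_i$ take values in $\{1,\dots,w_i\}\times\{-1,1\}$, with $y_0:=(1,1)$ and
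$$t_i\big((j',\epsilon')\,|\,(j,\epsilon),x\big):=\frac{1+\epsilon\epsilon'\lambda A_i(x)_{jj'}}{2w_i}\geq\frac1{4w_i}.$$
Given $x$, let $m_i(j)$ be the probability of $Y_i=(j,1)$ minus that of $Y_i=(j,-1)$. These row vectors satisfy $m_i=(\lambda/w_i)\,m_{i-1}A_i(x_i)$. The lower probability of $Y_n=(1,1)$ is therefore $\frac12+\frac12\underline E_n(f)\prod_i(\lambda/w_i)$. Comparing it with $1/2$ is EXPTIME-hard by Theorem 5.

*Second claim.* Take $n$, $F$ and $\gamma$ from Proposition 8, and put $\theta:=\eta\gamma/2$ and $\epsilon:=\eta\theta/(2n)$. Let $Y_i$ be the state of the scanner for $i<n$, and let $Y_n:=\mathbb I_F$. Modify these nodes so that, with probability $\epsilon$, each takes a uniformly random value instead. Give the roots the model $\{(1-\epsilon)p+\epsilon/4\colon p\in\mathcal M_\square\}$, which is a subset of $\mathcal M_\square$. Let $\delta$ be the lower probability of $Y_n=1$.

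The modification of the nodes $Y_i$ changes probabilities by at most $n\epsilon$. If $z\notin\Lambda$, it follows that $\delta\geq\gamma-n\epsilon\geq\gamma/2$. If $z\in\Lambda$, take a mass function in $K_\square^{(n)}$ that gives $F$ probability zero, and resample each root uniformly with probability $\epsilon$, independently. By Lemma 14, the result is admissible for the new root model, so $\delta\leq2n\epsilon=\eta\theta$.

Add a binary child $Z$ of $Y_n$ that equals one with probability $1/2$ if $Y_n=1$ and with probability $\theta/2$ otherwise. The lower probability of $Y_n=1$ given $Z=1$ is
$$\frac{\delta}{\delta+\theta(1-\delta)}.$$
This is at most $\delta/\theta\leq\eta$ if $z\in\Lambda$, and at least $1-\theta/\delta\geq1-\eta$ otherwise.

*Third claim.* Start again from Proposition 8. Represent $X_i$ by a fair binary root $Q_i$ with a vacuous binary child $Q_i'$. Represent the $i$-th state of the scanner by boundedly many deterministic binary nodes, whose parents are $Q_i$, $Q_i'$ and the nodes for the previous state. Let the last node indicate $F$. This network has bounded treewidth.

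The nodes $Q_i'$ impose no constraints, and the deterministic nodes only require that they take their prescribed values. The non-descendants of $Q_i$ are the other pairs $(Q_j,Q_j')$ and nodes that are functions of those pairs. The constraints for the roots therefore say exactly that the joint mass function of the pairs belongs to $K_\square^{(n)}$. The inference for the last node is $\underline E_n(\mathbb I_F)$, which is zero if and only if $z\in\Lambda$. ∎

**Proof of Theorem 13.** Let $c_1,\dots,c_n$ be positive integers with sum $C$. For $x\in\{-1,1\}^n$, let $\ell(x):=\sum_ic_ix_i/C$, and put $m:=2^{-n}\sum_x|\ell(x)|$. We first show how one inference determines $m$.

In Lemma 21, take $n+1$ roots with values in $\{-1,1\}$, where the probability of $1$ lies between $(1-\theta)/2$ and $(1+\theta)/2$. For $i\leq n$, let $Y_i$ copy $X_i$ with probability $c_i/(c_1+\dots+c_i)$ and copy $Y_{i-1}$ otherwise. Let $Y_{n+1}:=X_{n+1}Y_n$. All variables are binary. The lower probability of $Y_{n+1}=1$ is $\frac12+\frac12\underline E_{n+1}(f)$, with $f(x,x_{n+1}):=x_{n+1}\ell(x)$. We claim that
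$$\theta m\leq-\underline E_{n+1}(f)\leq\theta(1+\theta)^nm.\tag{4}$$

For the first inequality, consider $p:=2^{-n-1}(1-\theta x_{n+1}\operatorname{sgn}\ell(x))$. The ratio of any two of its values is at most $(1+\theta)/(1-\theta)$, so this mass function belongs to $K^{(n+1)}$. It satisfies $\langle f,p\rangle=-\theta m$.

For the second, let $p\in K^{(n+1)}$ be a mass function and let $p'$ be its marginal on the first $n$ variables. Then $|p(x,1)-p(x,-1)|\leq\theta p'(x)$. Marginalisation keeps all lines in $K$, so removing the variables one by one gives $p'(x)\leq((1+\theta)/2)^n$. Multiplying by $|\ell(x)|$ and summing proves Equation (4).

The number $m$ is at most one and is an integer multiple of $1/(2^nC)$. Choose $\theta$, with polynomially many digits, such that $(1+\theta)^n-1<1/(2^nC)$. Equation (4) then determines $m$, and hence the expectation of $|S|$, where $S:=\sum_ic_i\xi_i$ for independent uniform signs $\xi_i$.

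Computing this expectation is known to be #P-hard (Gopalan et al., 2015), and the argument is short. For an integer $s$, the difference $\frac12(|s+1|+|s-1|)-|s|$ is one if $s=0$ and zero otherwise. Appending the weight $1$ therefore increases the expectation of $|S|$ by exactly the probability that $S=0$. Two inferences thus count the solutions of the partition problem, which is #P-hard. ∎
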